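\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\title[More than $14/15$ of the zeta zeros are simple or critical]{More than fourteen fifteenths of the zeros of the Riemann zeta function are simple or on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

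\begin{document}

\begin{abstract}
We show, with no unproved hypothesis, that more than $93.47\%$ of the nontrivial zeros of the Riemann zeta function are simple or lie on the critical line. The best earlier bound was $88.93\%$. We also show that more than $90.2\%$ of the zeros have multiplicity at most two. Under the Riemann hypothesis, at least $\tfrac{59}{60}$ have multiplicity at most three. The proof brings correlations of orders three and four into the inertia method of Alp\"oge and Furman without reducing the bandwidth. The primes contribute $A+A^*$ to a compression of Weil's form, where $A$ is nilpotent. The fourth moment of $A+A^*$ is unknown, but the Hilbert--Schmidt norm of $A^2$ can be computed, and a sharp trace inequality shows that it bounds the asymmetry of the spectrum. Multiple zeros off the line force such an asymmetry. All results hold for primitive Dirichlet $L$-functions.
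\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Results}

Let $\rho=\beta+i\gamma$ run over the distinct nontrivial zeros of $\zeta(s)$, and let $m_\rho$ be the multiplicity of $\rho$. The following functions count zeros with $T_1<\gamma\le T_2$, always with multiplicity:
\begin{align*}
&N(T_1,T_2) &&\text{all zeros},\\
&N_0(T_1,T_2) &&\text{zeros with $\beta=\tfrac12$},\\
&N_{s\cup0}(T_1,T_2) &&\text{zeros with $m_\rho=1$ or $\beta=\tfrac12$},\\
&N^{\le k}(T_1,T_2) &&\text{zeros with $m_\rho\le k$}.
\end{align*}
Define the \emph{excess}
\begin{equation}\label{eq:excess}
\cE(T_1,T_2):=\sum_{\substack{T_1<\gamma\le T_2\\ \beta=1/2}}\max(m_\rho-2,0)\ +\sum_{\substack{T_1<\gamma\le T_2\\ \beta\ne1/2}}(m_\rho-1).
\end{equation}

\begin{maintheorem}\label{thm:main}
As $T\to\infty$ we have $\cE(T,2T)\le\bigl(\tfrac{14}{429}+o(1)\bigr)N(T,2T)$. Consequently
\[
\text{\rm(i)}\quad N_{s\cup0}(T,2T)\ge\bigl(\tfrac{401}{429}-o(1)\bigr)N(T,2T),
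\qquad
\text{\rm(ii)}\quad N^{\le2}(T,2T)\ge\bigl(\tfrac{129}{143}-o(1)\bigr)N(T,2T).
\]
The bound in {\rm(i)} remains true if the zeros of multiplicity at least four are left out of the count.
\end{maintheorem}

\noindent Here $\tfrac{401}{429}=0.93473\ldots>\tfrac{14}{15}$ and $\tfrac{129}{143}=0.90209\ldots>\tfrac9{10}$. Earlier constants in (i) are $0.88762$, due to Lamzouri~\cite{Lam26}, $0.88893$, due to Cobeli and Zaharescu~\cite{CZ26}, and $0.88931$, due to Knausg{\aa}rd~\cite{Kna26}. The upper bound for the proportion of zeros violating both the Riemann hypothesis and the simplicity conjecture thus falls from $11.07\%$ to $6.53\%$.

\begin{maintheorem}\label{thm:RH}
Suppose that $N_0(T,2T)\sim N(T,2T)$, as is the case under the Riemann hypothesis. Then
\[
N^{\le3}(T,2T)\ge\bigl(\tfrac{59}{60}-o(1)\bigr)N(T,2T).
\]
\end{maintheorem}

\noindent The constant $\tfrac{59}{60}=0.9833\ldots$ may be compared with the value $0.9787$ found under RH, by semidefinite programming, by Gon\c{c}alves, de Laat and Leijenhorst~\cite{GdLL23}.

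\begin{maintheorem}\label{thm:L}
Let $\chi$ be a fixed primitive Dirichlet character. Theorems~\ref{thm:main} and~\ref{thm:RH} are also true for the zeros of $L(s,\chi)$.
\end{maintheorem}

\noindent From number theory we use only the explicit formula, the classical estimates for the number of zeros, and the asymptotic formula for $\sum_{n\le x}\Lambda(n)^2/n$. No step needs a computer.

\subsection{The proof}

Following \cite{AF26,Lam26}, we attach to the $N=N(T,2T)$ zeros a self-adjoint operator $G$ in which each zero has trace $1$. By the explicit formula, $G$ is close to $K+H$, where $0\preceq K\preceq I$ comes from the gamma factor and $H$ from the primes. Write $x_1\ge x_2\ge\cdots$ for the positive eigenvalues of $H$ and $-y_1\le-y_2\le\cdots$ for the negative ones. There are three steps.
\begin{itemize}
\item[(Z)] The excess is at most the trace of an \emph{odd} function of $H$. Up to a negligible error,
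\[
\cE(T,2T)\le\sum_i\bigl((x_i-1)_+-(y_i-1)_+\bigr).
\]
A simple pair of zeros far from the line may produce a large positive eigenvalue. The second term lets us offset it by the negative eigenvalue that comes with it (Proposition~\ref{prop:zero}).
\item[(P)] We have $H=A+A^*$, where $A$ acts on functions on an interval of length about $\log T$, and is built from the right shifts by $\log n$. Two such shifts leave the interval unless $n_1n_2\le T$. So $A^2$, like $A$, is governed by a Dirichlet polynomial of length at most $T$. To leading order $A$ and $A^2$ are orthogonal, with $\|A\|_{\HS}^2\sim N/6$ and $\|A^2\|_{\HS}^2\sim N/60$ (Proposition~\ref{prop:prime}).
\item[(L)] Every Hilbert--Schmidt operator $A$ satisfies (Lemma~\ref{lem:sym})
\begin{equation}\label{eq:sym}
\sum_i(x_i^2-y_i^2)^2\le16\,\|A^2\|_{\HS}^2 .
\end{equation}
\end{itemize}
Together with a scalar inequality these give, again up to negligible errors,
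\[
\frac{143}{10}\,\cE(T,2T)\le\sum_i\Bigl(x_i^2+y_i^2+\tfrac43(x_i^3-y_i^3)+\tfrac12(x_i^2-y_i^2)^2\Bigr)\le2\|A+2A^2\|_{\HS}^2=\frac7{15}N,
\]
which is Theorem~\ref{thm:main}. The cubic term is what detects the excess. Without RH it can be very negative, since the $y_i$ are unbounded, and the quartic term supplied by \eqref{eq:sym} compensates for this.

\subsection{Context}

Montgomery~\cite{Mon73} proved under RH that at least two thirds of the zeros are simple. Aryan~\cite{Ary22} and Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh~\cite{BGSTB24} gave unconditional forms of his pair correlation theorem. The paper of Alp\"oge and Furman~\cite{AF26}, whose argument is credited there to Claude, combined this with the inertia of Weil's form, studied earlier by Bombieri~\cite{Bom00}. It proves unconditionally that $67.25\%$ of the zeros are simple and on the line. Lamzouri~\cite{Lam26} recast the proof in a Hilbert space, and we use his form of the operator $G$. He also deduced the first of the bounds for $N_{s\cup0}$ quoted above. The value $\tfrac89$ for this quantity had appeared in~\cite{BGSTB25}, under the hypothesis that the zeros lie in a narrow box about the line. The improvements in \cite{CZ26,Kna26} rest on computer-assisted inequalities for consecutive zeros. In all these papers the arithmetic input is pair correlation.

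Correlations of higher order were computed by Hejhal~\cite{Hej94} and by Rudnick and Sarnak~\cite{RS96}, and were applied to multiplicities under RH in~\cite{GdLL23}. Also under RH, Xu~\cite{Xu26} has combined moments beyond the second with the mollifier method for simple zeros.

\subsection{What the results are not}

We do not prove that almost all zeros are simple or on the line. Nor do we improve the known proportion of zeros that are simple \emph{and} on the line, or the proportion of distinct zeros. A double zero on the line and a simple pair off the line both have excess $0$, and the argument does not see them; see \S\ref{subsec:limits}. Theorem~\ref{thm:main} bounds the proportion of zeros in all the other exceptional configurations.

\subsection{Plan}

The operators are defined in Section~\ref{sec:setup}. Steps (L), (Z) and (P) occupy Sections~\ref{sec:linalg}, \ref{sec:zero} and~\ref{sec:prime}, in that order. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:limits} compares the method with its predecessors.

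\subsection{Notation}

We put $x_+=\max(x,0)$ and $\check f(y)=\frac1{2\pi}\int_\RR f(\tau)e^{i\tau y}\dd\tau$. The trace norm and the Hilbert--Schmidt norm of an operator are $\|\cdot\|_1$ and $\|\cdot\|_{\HS}$. A compact self-adjoint operator $Q$ has positive and negative parts $Q_\pm\succeq0$, with $Q=Q_+-Q_-$, and $n_+(Q):=\rank Q_+$. All projections are orthogonal.

\section{The explicit formula and the operators}\label{sec:setup}

Fix $0<\lambda<1$; we let $\lambda\to1$ at the very end. For large $T$ put
\[
l:=\log\frac T{2\pi},\qquad L:=\lambda l,\qquad X:=e^L\le T^\lambda,\qquad N:=N(T,2T).
\]
Recall that $N\sim Tl/2\pi$ and $N(\tau,\tau+1)\ll\log(|\tau|+2)$.

\subsection{The explicit formula}

Set $\gamma_\rho:=(\rho-\frac12)/i$. Then $\re\gamma_\rho=\gamma$, $|\im\gamma_\rho|<\frac12$ and $\gamma_{1-\bar\rho}=\overline{\gamma_\rho}$. Let $h(z)=\int\check h(y)e^{-izy}\dd y$ with $\check h\in C_c^\infty(\RR)$. The explicit formula \cite[\S5.5]{IK04} states that
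\begin{equation}\label{eq:EF}
\sum_\rho m_\rho h(\gamma_\rho)=h(\tfrac i2)+h(-\tfrac i2)+\int_\RR h(\tau)\mu(\tau)\dd\tau-\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\bigl(\check h(-\log n)+\check h(\log n)\bigr),
\end{equation}
where $2\pi\mu(\tau)=\re\frac{\Gamma'}{\Gamma}(\frac14+\frac{i\tau}2)-\log\pi$. Stirling's formula gives
\begin{equation}\label{eq:mu}
2\pi\mu(\tau)=l+O(1)\quad(T\le\tau\le2T),\qquad \mu(\tau)\ll\log(|\tau|+2)\quad(\tau\in\RR).
\end{equation}

\subsection{The weight}

Fix a function $\psi\ge0$ on $\RR$ with $\int\psi=1$ and $\check\psi\in C_c^\infty((-\frac14,\frac14))$. It extends to an entire function that decays rapidly in horizontal strips. Put
\[
w(z):=\int_T^{2T}\psi(z-\tau)\dd\tau .
\]
Then $0\le w\le1$ on $\RR$. By Cauchy's theorem $\psi$ has integral $1$ over every horizontal line, so
\begin{equation}\label{eq:w}
w(z)=\one_{(T,2T]}(\re z)+O\bigl((1+\dist(\re z,\{T,2T\}))^{-10}\bigr)\qquad(|\im z|\le\tfrac12).
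\end{equation}
For $j=1,2$ let $k_j:=(w^j)^{\vee}$. Thus $k_1(y)=\check\psi(y)\int_T^{2T}e^{i\tau y}\dd\tau$ and $k_2=k_1*k_1$, and $k_j$ is smooth and supported in $(-\frac j4,\frac j4)$. The function $w^j$ has integral at most $T$ and total variation at most $4$. With Plancherel's theorem and \eqref{eq:w}, this gives
\begin{equation}\label{eq:k}
k_j(y)\ll\vartheta(y):=\min(T,|y|^{-1})\,\one_{|y|\le1/2},\qquad\int_\RR|k_j|^2=\frac T{2\pi}+O(1).
\end{equation}

\subsection{The operators $G$ and $A$}

We work in $L^2([0,L])$. For $z\in\CC$ let $v_z(u):=L^{-1/2}e^{izu}$, and let $E_z:=v_zv_{\bar z}^*$ be the rank-one operator with kernel $L^{-1}e^{iz(u-u')}$. Then
\begin{equation}\label{eq:Ez}
\tr E_z=1,\qquad E_z^*=E_{\bar z},\qquad \|E_z\|_{\HS}\le X^{1/2}\quad(|\im z|\le\tfrac12).
\end{equation}
The operator
\[
G:=\sum_{T<\gamma\le2T}m_\rho E_{\gamma_\rho}
\]
has finite rank. It is self-adjoint because $\rho$ and $1-\bar\rho$ have the same multiplicity.

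For a Schwartz function $f$ put $\Op(f):=\frac L{2\pi}\int_\RR f(\tau)E_\tau\dd\tau$. Its kernel is $\check f(u-u')$, and its adjoint is $\Op(\bar f)$. From these two descriptions,
\begin{equation}\label{eq:Op}
\|\Op(f)\|_1\le\frac L{2\pi}\int|f|,\qquad\tr\Op(f)=L\check f(0),\qquad\|\Op(f)\|_{\HS}^2=\int_\RR(L-|y|)_+|\check f(y)|^2\dd y.
\end{equation}
Define
\begin{equation}\label{eq:A}
D(\tau):=-\frac1L\sum_{n\le2X}\frac{\Lambda(n)}{n^{1/2+i\tau}},\qquad A:=\Op(wD),\qquad H:=A+A^*,\qquad K:=\Op(w).
\end{equation}
Since $0\le w\le1$, Plancherel's theorem shows that $0\preceq K\preceq I$. Note that
\begin{equation}\label{eq:shift}
\bigl(w(\tau)^jn^{-i\tau}\bigr)^{\vee}(y)=k_j(y-\log n)\qquad(j=1,2),
\end{equation}
and that this vanishes on $[-L,L]$ when $n>2X$.

\begin{lemma}[Triangularity]\label{lem:tri}
For all $j\ge1$ we have $A^j=\Op((wD)^j)$ and $\tr A^j=0$.
\end{lemma}

\begin{proof}
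Suppose that $\check f_1$ and $\check f_2$ are supported in $[0,\infty)$. The kernel of $\Op(f_1)\Op(f_2)$ is $\int_0^L\check f_1(u-s)\check f_2(s-u')\dd s$. The integrand vanishes unless $u'\le s\le u$, so we may extend the integral to $\RR$. Hence $\Op(f_1)\Op(f_2)=\Op(f_1f_2)$. By \eqref{eq:shift}, $(wD)^\vee$ is supported in $[\log2-\frac14,\infty)$, and so are its convolution powers. Both claims follow, the second by \eqref{eq:Op}.
\end{proof}

\section{Linear algebra}\label{sec:linalg}

In this section $A$ is any Hilbert--Schmidt operator on a complex Hilbert space, and $H=A+A^*$. Let $x_1\ge x_2\ge\cdots$ and $y_1\ge y_2\ge\cdots$ be the nonzero eigenvalues of $H_+$ and of $H_-$, with multiplicity. A finite list is continued by zeros. Put
\begin{equation}\label{eq:e}
e_i:=(x_i-1)_+-(y_i-1)_+ .
\end{equation}
If $A^2=0$, then $x_i=y_i$ for all $i$. The first lemma is a quantitative form of this fact.

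\begin{lemma}[Symmetry inequality]\label{lem:sym}
$\sum_i(x_i^2-y_i^2)^2\le16\|A^2\|_{\HS}^2$.
\end{lemma}

\begin{proof}
Write $2A=H+iJ$ with $J$ self-adjoint. Then $4A^2=(H^2-J^2)+i(HJ+JH)$, and both brackets are self-adjoint. Therefore
\begin{equation}\label{eq:four}
16\|A^2\|_{\HS}^2=\tr(H^2-J^2)^2+\tr(HJ+JH)^2=\tr H^4+\tr J^4+2\tr(HJHJ).
\end{equation}
Let $\Pi$ project onto the closure of the range of $H_+$. Put $C:=\Pi J(I-\Pi)$, and let $c_1\ge c_2\ge\cdots$ be its singular values. With the unitary operator $S:=2\Pi-I$ we have $C+C^*=\frac12(J-SJS)$. The triangle inequality for the Schatten $4$-norm gives
\begin{equation}\label{eq:J4}
\tr J^4\ge\tr(C+C^*)^4=2\sum_ic_i^4 .
\end{equation}
Next, $\tr(H_\pm JH_\pm J)\ge0$, since $H_\pm$ and $JH_\pm J$ are positive. So
\[
\tr(HJHJ)\ge-2\tr(H_+JH_-J)=-2\tr(H_+CH_-C^*).
\]
By the spectral theorem, $H_+=\sum_j(x_j-x_{j+1})P_j$ and $H_-=\sum_k(y_k-y_{k+1})P_k'$, where $P_j$ and $P_k'$ are projections of rank at most $j$ and $k$. The operator $P_jCP_k'$ has rank at most $\min(j,k)$, and its $i$-th singular value is at most $c_i$. Thus
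\[
\tr(P_jCP_k'C^*)=\|P_jCP_k'\|_{\HS}^2\le\sum_{i\le\min(j,k)}c_i^2 .
\]
Multiply by $(x_j-x_{j+1})(y_k-y_{k+1})\ge0$ and sum over $j$ and $k$. We obtain $\tr(H_+CH_-C^*)\le\sum_ix_iy_ic_i^2$. Inserting this and \eqref{eq:J4} in \eqref{eq:four},
\[
16\|A^2\|_{\HS}^2\ge\sum_i\bigl(x_i^4+y_i^4+2c_i^4-4x_iy_ic_i^2\bigr)=\sum_i\bigl((x_i^2-y_i^2)^2+2(c_i^2-x_iy_i)^2\bigr).\qedhere
\]
\end{proof}

\begin{lemma}[Scalar inequalities]\label{lem:scalar}
Let $x,y\ge0$ and $e=(x-1)_+-(y-1)_+$. Then
\begin{gather}
F(x,y):=x^2+y^2+\tfrac43(x^3-y^3)+\tfrac12(x^2-y^2)^2\ \ge\ \tfrac{143}{10}\,e_+,\label{eq:scalar1}\\
(x^2-y^2)^2\ \ge\ 96e-128.\label{eq:scalar2}
\end{gather}
\end{lemma}

\begin{proof}
With $s=x+y$ and $\delta=x-y$ we have
\begin{equation}\label{eq:F}
F(x,y)=\tfrac12s^2(1+\delta)^2+\tfrac12\delta^2+\tfrac13\delta^3 .
\end{equation}
Since $s\ge|\delta|$, this is at least $\delta^2(1+\frac43\delta+\frac12\delta^2)$. The last factor has negative discriminant, so $F\ge0$. This settles \eqref{eq:scalar1} for $e\le0$, and in that case \eqref{eq:scalar2} is trivial.

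Let $e>0$, so that $x>1$. If $y<1$, replace $y$ by $1$. This leaves $e$ unchanged. It does not increase $(x^2-y^2)^2$, and it does not increase $y^2-\frac43y^3$, because $\frac43(1-y^3)\ge1-y^2$. So we may assume that $y\ge1$. Then $\delta=e$ and $s\ge2+e$.

It follows that $(x^2-y^2)^2\ge e^2(e+2)^2$. This function of $e\ge0$ is convex, and its tangent at $e=2$ is $96e-128$. This proves \eqref{eq:scalar2}.

Also, by \eqref{eq:F},
\[
F(x,y)\ge\tfrac12(2+e)^2(1+e)^2+\tfrac12e^2+\tfrac13e^3=2+6e+7e^2+\tfrac{10}3e^3+\tfrac12e^4 .
\]
Apply the inequalities $2e^3+a^3\ge3ae^2$ and $e^4+a^4\ge2a^2e^2$ with $a=0.45$:
\[
F(x,y)\ge\bigl(2-\tfrac53a^3-\tfrac12a^4\bigr)+6e+(7+5a+a^2)e^2\ge1.827+6e+9.45e^2 .
\]
Finally $1.827\cdot9.45>17.26>4.15^2$, so $1.827+9.45e^2\ge8.3e$.
\end{proof}

\begin{lemma}[Excess inequality]\label{lem:odd}
If $\tr A^2=\tr A^3=0$, then $\sum_i(e_i)_+\le\frac{20}{143}\|A+2A^2\|_{\HS}^2$.
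\end{lemma}

\begin{proof}
Expanding the powers of $A+A^*$, we find $\tr H^2=2\|A\|_{\HS}^2$ and $\tr H^3=6\re\tr(A^2A^*)$. Hence
\[
2\|A+2A^2\|_{\HS}^2=\tr H^2+\tfrac43\tr H^3+8\|A^2\|_{\HS}^2 .
\]
By Lemma~\ref{lem:sym} the right-hand side is at least $\sum_iF(x_i,y_i)$. Now use \eqref{eq:scalar1}.
\end{proof}

\begin{lemma}[Two projections]\label{lem:proj}
Let $P,Q$ be self-adjoint operators of finite rank, with $P\succeq0$ and $n_+(Q)\le b$. There is a projection $\Pi$ of rank at most $b$ such that, for every projection $\Pi'$,
\[
\tr Q-2b\le\tr\bigl(\Pi(P+Q-2I)\bigr)+\tr\bigl(\Pi'(P+Q)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the range of $Q_+$. The first trace on the right is at least $\tr Q_+-2b$. The second is at least $-\tr Q_-$, because $P+Q\succeq-Q_-$.
\end{proof}

\section{The zero side}\label{sec:zero}

From now on $A$, $H$ and $K$ are the operators \eqref{eq:A}, and $x_i$, $y_i$, $e_i$ refer to this $H$.

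\begin{proposition}[Comparison]\label{prop:compare}
We have $G=K+H+R_1+R_2$, where $R_1$ and $R_2$ are self-adjoint and
\[
\|R_1\|_1\le(1-\lambda+o(1))N,\qquad\|R_2\|_{\HS}\ll X^{1/2}\log T=o(N^{1/2}).
\]
\end{proposition}

\begin{proof}
For $u,u'\in[0,L]$ put $y=u-u'$. Apply \eqref{eq:EF} to $h(z)=L^{-1}w(z)e^{izy}$, for which $\check h(\xi)=L^{-1}k_1(y+\xi)$. The terms with $n>2X$ vanish. By \eqref{eq:shift}, the remaining prime terms form the kernel of $A+A^*$. Therefore
\[
\sum_\rho m_\rho w(\gamma_\rho)E_{\gamma_\rho}=w(\tfrac i2)E_{i/2}+w(-\tfrac i2)E_{-i/2}+\Op\bigl(2\pi w\mu/L\bigr)+H .
\]
This is the stated identity, with
\begin{align*}
R_1&:=\Op\bigl(w\cdot(2\pi\mu/L-1)\bigr),\\
R_2&:=w(\tfrac i2)E_{i/2}+w(-\tfrac i2)E_{-i/2}+\sum_\rho m_\rho\bigl(\one_{(T,2T]}(\gamma)-w(\gamma_\rho)\bigr)E_{\gamma_\rho}.
\end{align*}
Since $G$, $K$, $H$ and $R_1$ are self-adjoint, so is $R_2$. By \eqref{eq:Op}, \eqref{eq:mu} and \eqref{eq:w},
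\[
\|R_1\|_1\le\frac1{2\pi}\int_\RR w\,|2\pi\mu-L|\le\frac{T(l-L)}{2\pi}+O(T).
\]
By \eqref{eq:w} and the bound for $N(\tau,\tau+1)$, the absolute values of the coefficients in $R_2$ have sum $O(\log T)$. The estimate for $R_2$ now follows from \eqref{eq:Ez}.
\end{proof}

Divide the zeros with $T<\gamma\le2T$ into \emph{blocks}. A block is either a single zero on the line, with \emph{mass} $m_\rho$, or a pair $\{\rho,1-\bar\rho\}$ off the line, with mass $2m_\rho$.

\begin{proposition}[Blocks and eigenvalues]\label{prop:zero}
Let $\cB$ be a set of blocks that contains every off-line pair. Suppose that it has $b$ members, of total mass $M$. Then, uniformly in $\cB$,
\[
M-2b\le\sum_{i\le b}e_i+2(1-\lambda)N+o\bigl(N+\|A\|_{\HS}^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $Q$ be the part of $G$ that comes from $\cB$, and put $P:=G-Q$. Only zeros on the line contribute to $P$, so $P\succeq0$. By \eqref{eq:Ez}, $\tr Q=M$. For an off-line pair, with $z=\gamma_\rho$,
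\[
E_z+E_{\bar z}=\tfrac12(v_z+v_{\bar z})(v_z+v_{\bar z})^*-\tfrac12(v_z-v_{\bar z})(v_z-v_{\bar z})^* .
\]
So each block is bounded above by a positive operator of rank one. Hence $Q\preceq0$ on a subspace of codimension at most $b$, and $n_+(Q)\le b$. This is the inertia bound of~\cite{AF26}.

Take $\Pi$ from Lemma~\ref{lem:proj}, and let $\Pi'$ be the spectral projection of $H$ for $(-\infty,-1)$. Then $\rank\Pi\le b\le N$ and $\rank\Pi'\le\tr H^2=2\|A\|_{\HS}^2$. Recall that $K\preceq I$, and that $\tr(\Pi H)\le\sum_{i\le\rank\Pi}x_i$ by Ky Fan's maximum principle. It follows that
\begin{align*}
\tr\bigl(\Pi(K+H-2I)\bigr)&\le\tr\bigl(\Pi(H-I)\bigr)\le\sum_{i\le b}(x_i-1)_+,\\
\tr\bigl(\Pi'(K+H)\bigr)&\le\tr\bigl(\Pi'(H+I)\bigr)=-\sum_{i\ge1}(y_i-1)_+\le-\sum_{i\le b}(y_i-1)_+ .
\end{align*}
For the remainders,
\[
\bigl|\tr\bigl((\Pi+\Pi')(R_1+R_2)\bigr)\bigr|\le2\|R_1\|_1+\bigl(\sqrt{\rank\Pi}+\sqrt{\rank\Pi'}\,\bigr)\|R_2\|_{\HS}.
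\]
Insert these three bounds in Lemma~\ref{lem:proj} and apply Proposition~\ref{prop:compare}.
\end{proof}

\section{The prime side}\label{sec:prime}

For $n\le2X$ put
\[
a_n:=-\frac{\Lambda(n)}{L\sqrt n},\qquad a_n':=\frac{(\Lambda*\Lambda)(n)}{L^2\sqrt n},
\]
where $*$ is Dirichlet convolution. These are the coefficients of $n^{-i\tau}$ in $D$ and in $D^2$. Both are $O(n^{-1/2})$, since $(\Lambda*\Lambda)(n)\le\log^2n$.

\begin{lemma}[Diagonal sums]\label{lem:diag}
We have
\[
\sum_na_n^2(L-\log n)_+=\frac L6+O(1),\qquad\sum_na_n'^{\,2}(L-\log n)_+=\frac L{60}+O(1),\qquad\sum_n|a_na_n'|\ll L^{-3}.
\]
\end{lemma}

\begin{proof}
Mertens' estimate gives $\sum_{n\le x}\Lambda(n)^2/n=\frac12\log^2x+O(\log x)$ for $x\ge1$. By partial summation, for $0\le U\le L$,
\begin{equation}\label{eq:mertens}
\sum_n\frac{\Lambda(n)^2}n(U-\log n)_+=\frac{U^3}6+O(L^2),\qquad\sum_n\frac{\Lambda(n)^2}n(L-\log n)_+^3=\frac{L^5}{20}+O(L^4).
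\end{equation}
The first claim is the case $U=L$.

If $n=n_1n_2$, where $n_1$ and $n_2$ are powers of different primes, then $(\Lambda*\Lambda)(n)=2\Lambda(n_1)\Lambda(n_2)$. If $n=p^j$, then $(\Lambda*\Lambda)(n)=(j-1)\log^2p$. For all other $n$ the convolution vanishes. The series $\sum_p\sum_{j\ge2}j^2p^{-j}\log^4p$ converges. This gives the third claim, and also
\[
\sum_n\frac{(\Lambda*\Lambda)(n)^2}n(L-\log n)_+=2\sum_{n_1,n_2}\frac{\Lambda(n_1)^2\Lambda(n_2)^2}{n_1n_2}(L-\log n_1n_2)_++O(L).
\]
Sum over $n_2$ and then over $n_1$ by \eqref{eq:mertens}. The result is $2\cdot\frac16\cdot\frac1{20}L^5+O(L^4)$, which is the second claim.
\end{proof}

\begin{proposition}[Moments of $A$]\label{prop:prime}
For fixed real $\kappa_1,\kappa_2$,
\[
\|\kappa_1A+\kappa_2A^2\|_{\HS}^2=\Bigl(\frac{\kappa_1^2}6+\frac{\kappa_2^2}{60}+o(1)\Bigr)\lambda N .
\]
\end{proposition}

\begin{proof}
Put $g_n:=\kappa_1a_nk_1+\kappa_2a_n'k_2$, so that $g_n\ll n^{-1/2}\vartheta$ by \eqref{eq:k}. By Lemma~\ref{lem:tri}, \eqref{eq:Op} and \eqref{eq:shift}, the left-hand side equals
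\begin{equation}\label{eq:square}
\int_\RR(L-|y|)_+\Bigl|\sum_{n\le2X}g_n(y-\log n)\Bigr|^2\dd y .
\end{equation}
The terms of $D^2$ with $n>2X$ are absent because they vanish on $[-L,L]$. We expand the square.

\emph{Off-diagonal terms.} We have $\int\vartheta\ll\log T$. For $\xi\ne0$ one of $|y|$ and $|y-\xi|$ is at least $|\xi|/2$, so
\[
\int_\RR\vartheta(y)\vartheta(y-\xi)\dd y\ll\frac{\log T}{|\xi|}.
\]
This integral vanishes for $|\xi|>1$. If $|\log(m/n)|\le1$, then $\sqrt{mn}\,|\log(m/n)|\gg|m-n|$. So the terms with $m\ne n$ contribute
\[
\ll L\log T\sum_{\substack{m,n\le2X\\ m\ne n}}\frac1{|m-n|}\ll X\log^3T=o(T).
\]

\emph{Diagonal terms.} The function $(L-|y|)_+$ has Lipschitz constant $1$, and $\int|y|\vartheta(y)^2\dd y\ll\log T$. So the diagonal terms of \eqref{eq:square} sum to
\[
\sum_{n\le2X}(L-\log n)_+\int|g_n|^2+O(\log^2T).
\]
By \eqref{eq:k} and the Cauchy--Schwarz inequality,
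\[
\int|g_n|^2=(\kappa_1^2a_n^2+\kappa_2^2a_n'^{\,2})\Bigl(\frac T{2\pi}+O(1)\Bigr)+O(T|a_na_n'|).
\]
Lemma~\ref{lem:diag} now gives the total $(\kappa_1^2/6+\kappa_2^2/60)TL/2\pi+O(T)$. Finally, $TL/2\pi\sim\lambda N$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:RH} and~\ref{thm:L}}\label{sec:proofs}

By Proposition~\ref{prop:prime} we have $\|A\|_{\HS}^2\ll N$, so the last term in Proposition~\ref{prop:zero} is $o(N)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cB$ consist of all blocks of mass at least $2$. A zero on the line that belongs to $\cB$ contributes $m_\rho-2$ to $M-2b$, and an off-line pair contributes $2(m_\rho-1)$. Thus $M-2b=\cE(T,2T)$. By Proposition~\ref{prop:zero} and Lemmas~\ref{lem:tri} and~\ref{lem:odd},
\[
\cE(T,2T)\le\tfrac{20}{143}\|A+2A^2\|_{\HS}^2+\bigl(2(1-\lambda)+o(1)\bigr)N .
\]
Since $\frac16+\frac4{60}=\frac7{30}$, Proposition~\ref{prop:prime} gives
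\[
\limsup_{T\to\infty}\frac{\cE(T,2T)}{N(T,2T)}\le\frac{20}{143}\cdot\frac7{30}\,\lambda+2(1-\lambda).
\]
The left-hand side does not depend on $\lambda$. Letting $\lambda\to1$, we obtain the constant $\frac{14}{429}$.

Suppose that $\rho$ is a multiple zero off the line, or has multiplicity at least four. Then $m_\rho$ is at most twice the contribution of $\rho$ to \eqref{eq:excess}. Such zeros therefore have total multiplicity at most $(\frac{28}{429}+o(1))N$. This proves (i) and the last assertion. If $m_\rho\ge3$, then $m_\rho$ is at most three times the contribution of $\rho$. These zeros have total multiplicity at most $(\frac{14}{143}+o(1))N$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
Suppose that there are $r$ distinct zeros on the line with $T<\gamma\le2T$ and $m_\rho\ge4$, and let $M_4\ge4r$ be their total multiplicity. Let $\cB$ consist of these zeros and all off-line pairs. Then $M-2b\ge M_4-2r$, and $b=r+o(N)$ by hypothesis. Lemma~\ref{lem:sym}, inequality \eqref{eq:scalar2} and Proposition~\ref{prop:zero} give
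\[
16\|A^2\|_{\HS}^2\ge\sum_{i\le b}(96e_i-128)\ge96(M_4-2r)-128r-\bigl(192(1-\lambda)+o(1)\bigr)N .
\]
Here $96M_4-320r\ge16M_4$, and $\|A^2\|_{\HS}^2=(\frac1{60}+o(1))\lambda N$. Letting $T\to\infty$ and then $\lambda\to1$, we get $\limsup M_4/N\le\frac1{60}$. The zeros off the line add only $o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Let $\chi$ have conductor $q>1$ and let $\chi(-1)=(-1)^\nu$ with $\nu\in\{0,1\}$. The nontrivial zeros of $L(s,\chi)$, with their multiplicities, are invariant under $\rho\mapsto1-\bar\rho$, and they obey the same two counting estimates. In \eqref{eq:EF} there are no polar terms, and
\[
2\pi\mu(\tau)=\re\frac{\Gamma'}\Gamma\Bigl(\frac14+\frac\nu2+\frac{i\tau}2\Bigr)+\log\frac q\pi,
\]
which still satisfies \eqref{eq:mu}. The last bracket in \eqref{eq:EF} becomes $\chi(n)\check h(-\log n)+\bar\chi(n)\check h(\log n)$. Accordingly we insert $\chi(n)$ in the definition of $D$. This multiplies both $a_n$ and $a_n'$ by $\chi(n)$. The only effect on Section~\ref{sec:prime} is to restrict the sums to $(n,q)=1$, and \eqref{eq:mertens} holds with this restriction. The rest of the proof is unchanged, with implied constants depending on $q$.
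\end{proof}

Summing over dyadic intervals gives the corresponding statements for $0<\gamma\le T$.

\section{Relation to prior work; sharpness}\label{sec:limits}

\subsection{Higher correlations}

In \cite[\S7.2(e)]{AF26} higher moments are set aside on the ground that the $k$-th moment requires $X^k\le T^{2-\varepsilon}$. Lemma~\ref{lem:tri} shows that this condition is not needed for traces of the form $\tr(A^jA^{*k})$. In them the compression limits the product of the $j$ prime powers on one side, and that of the $k$ on the other, to $2X$. These traces therefore lie in the range $\sum|\xi_i|<2$ of Rudnick and Sarnak, and Proposition~\ref{prop:prime} is in substance a case of the results of \cite{Hej94,RS96}. They determine $\tr H^3$. They do not determine
\[
\tr H^4=4\|A^2\|_{\HS}^2+2\|AA^*\|_{\HS}^2,
\]
because the last term involves products as large as $X^2$. Lemma~\ref{lem:sym} extracts spectral information from the first term alone.

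To see what is gained, consider the spectrum that is extremal for Lamzouri's inequality with the flat window. There $G$ has about $0.04N$ eigenvalues equal to $2+\sqrt2$, and the others are $0$ or $1$. For $H=G-I$ this gives
\[
\sum_i(x_i^2-y_i^2)^2\ge0.04\,(2+2\sqrt2)^2N>0.9N,
\]
whereas \eqref{eq:sym} allows only $\frac4{15}N$.

\subsection{Sharpness and limits of the method}\label{subsec:limits}

(a) \emph{The inequalities.} The constant $16$ in Lemma~\ref{lem:sym} is best possible for every pair $x,y\ge0$ with $x\ne y$. Indeed, the matrix
\[
A=\frac12\begin{pmatrix}x&i\sqrt{xy}\\ i\sqrt{xy}&-y\end{pmatrix}
\]
has $A+A^*=\operatorname{diag}(x,-y)$, $A^2=\frac12(x-y)A$ and $\|A\|_{\HS}=\frac12(x+y)$. In \eqref{eq:scalar1} the constant $14.3$ cannot be replaced by $14.32$, as $(x,y)=(1.45,1)$ shows. We do not claim that $\frac{14}{429}$ is the best constant that the known correlations allow.

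(b) \emph{Blocks of mass two.} In the configuration that is extremal for the bound $\frac23$ in \cite[\S7.2(b)]{AF26}, the eigenvalues of $G$ are $0$, $1$ and $2$, and $0$ occurs as often as $2$. This spectrum is symmetric about $1$. Neither the third moment nor \eqref{eq:sym} excludes it, which is why the proportion of simple zeros on the line is not improved here.

(c) \emph{The cost of removing RH.} Proposition~\ref{prop:zero} requires $\cB$ to contain the simple off-line pairs. They increase $b$ without increasing $M-2b$, so the excess may be spread thinly over many eigenvalues. When such pairs are rare, the excess is concentrated on few eigenvalues and is easier to detect. This accounts for the gap between the constants $\frac{401}{429}$ and $\frac{59}{60}$ for zeros of multiplicity at most three.

\end{document}
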